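\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\DTT}{\texttt{DTT}}
\newcommand{\RDTT}{\texttt{RDTT}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\E}{\mathbb{E}}

\title{The Online Two-Way Trading Problem:\\ An Optimal Double-Threshold Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resolve the two-way trading problem, left open by El-Yaniv, Fiat, Karp and Turpin in 1992. A trader converts repeatedly between cash and an asset whose price is revealed online and stays in $[L,U]$. Its final wealth is compared with the offline optimum on sequences with $k$ monotone runs. Let $\varphi\in(0,\pi/2)$ solve $\varphi\tan\varphi+2\ln\sec\varphi=\ln(U/L)$. We give a deterministic algorithm that does not know $k$ and has competitive ratio $\sec(\varphi/2)(\sec\varphi)^k$. The base $\sec\varphi$ cannot be lowered, even by a randomized algorithm that is told $k$. For this base, no algorithm that is not told $k$ has a smaller leading constant. The algorithm has double thresholds, like those of the online pause and resume problem, and charges the offline optimum an artificial switching cost. The results remain exact under proportional transaction fees. They also give the exact growth rate of the randomized competitive ratio when wealth is indivisible and the number of trades is bounded.
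\end{abstract}

\section{Introduction}

This paper studies the \emph{two-way trading problem}. A trader starts with one unit of cash and observes the prices of an asset one at a time. After each price it may convert any part of its wealth in either direction, without borrowing or selling short. Prices lie in a known interval $[L,U]$, and the goal is to maximize final wealth. An offline trader profits from every oscillation, so the competitive ratio is measured in terms of the number $k$ of rising and falling runs in the sequence.

El-Yaniv, Fiat, Karp and Turpin introduced this problem together with one-way trading, in which all conversions go in the same direction~\cite{EFKT92,EFKT01}. They solved the one-way problem, whose optimal ratio is a number $r\sim\ln(U/L)$. For two-way trading they obtained an upper bound of $r^k$ and a lower bound of $r^{k/2}$. Dannoura and Sakurai~\cite{DS98} improved these results without closing the gap, and Schmidt~\cite{Sch17} showed that their algorithm is not optimal either. To our knowledge, the correct base of the exponential has remained unknown, even asymptotically in $U/L$.

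The difficulty is that runs interact. The holdings with which a trader leaves one run determine how well it can do in the next, so treating each run as a separate one-way problem is wasteful. Selling rules and buying rules have to be designed together.

\smallskip\noindent\textbf{Contributions.} We find the optimal base, and the optimal leading constant for that base, for every price range.

\paragraph{Algorithmic idea: an artificial switching cost.}
For the online pause and resume problem, Lechowicz et al.~\cite{LCZ23} use two families of thresholds that differ by exactly twice the switching cost. This offset makes all patterns of switching equally costly, and the thresholds can then be found by balancing. Classical two-way trading has no switching cost, but an artificial one plays a similar role. Losing a factor $\lambda$ per run amounts to keeping up with an offline trader who pays a factor $\lambda$ per conversion. We therefore place the selling and buying thresholds $2\ln\lambda$ apart on a logarithmic scale. The balancing equations become a linear system with trigonometric solutions, and its boundary conditions determine $\lambda$.

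\paragraph{Main results.}
The resulting algorithm, \DTT, has ratio $\sec(\varphi/2)\lambda^k$ with $\lambda=\sec\varphi$ (Theorem~\ref{thm:upper}), and Theorem~\ref{thm:lower} gives matching lower bounds. For large $U/L$ we have $\lambda\sim\frac2\pi\ln(U/L)$, so neither bound of~\cite{EFKT92} has the right base. Both theorems allow transaction fees. Without fees, we also determine the optimal ratio for known $k$ within a factor of $6$ (Theorem~\ref{thm:known}), and show that the same base is attainable without knowing $L$ or $U$ (Corollary~\ref{cor:range}).

\paragraph{Indivisible wealth.}
Fung~\cite{Fung17} considered a trader who must convert all of its wealth at once and may make at most $m$ round trips. He proved that the optimal deterministic ratio is $(U/L)^{(2m+1)/3}$. We show that the optimal randomized ratio lies between $\lambda^{2m}$ and $\lambda^{2m+1}$ (Theorem~\ref{thm:indiv}).

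\section{Problem Formulation and Preliminaries}

\subsection{Problem Formulation}

An input is a sequence $\sigma=(p_1,\dots,p_T)$ of prices in $[L,U]$, where $L>0$. We write $\theta=U/L$. A \emph{fee} $\gamma\ge1$ applies to online and offline traders alike: at time $t$, one unit of the asset can be bought for $\gamma p_t$ or sold for $p_t/\gamma$. The classical problem is $\gamma=1$. We assume $\theta>\gamma^2$, since otherwise no trade is profitable.

After time $t$ the trader holds $x_t\ge0$ units of the asset and $y_t\ge0$ units of cash, starting from $(x_0,y_0)=(0,1)$. Wealth may be discarded. A move is thus feasible if and only if
\begin{equation}\label{eq:feas}
y_t+s\,x_t\le y_{t-1}+s\,x_{t-1}\qquad\text{for all } s\in[p_t/\gamma,\ \gamma p_t].
\end{equation}
The trader's final value is $y_T+x_Tp_T/\gamma$. An online algorithm knows $L,U,\gamma$ and chooses $(x_t,y_t)$ after seeing $p_1,\dots,p_t$. It does not know $T$.

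\paragraph{Competitive analysis.}
Let $\ALG(\sigma)$ be the final value of an online algorithm and $\OPT(\sigma)$ the largest feasible final value. The competitive ratio on a class of inputs is the supremum of $\OPT(\sigma)/\ALG(\sigma)$. For randomized algorithms, $\ALG(\sigma)$ denotes the expected value and the adversary is oblivious. As in~\cite{EFKT01}, randomization does not help a trader with divisible wealth. Indeed, \eqref{eq:feas} and the final value are linear, so the expected holdings of a randomized algorithm form a deterministic algorithm of the same value.

\paragraph{Runs and switches.}
Delete the zeros from the sequence of increments $p_{t+1}-p_t$. A \emph{run} is a maximal block of increments of the same sign. A strategy is \emph{pure} if it discards nothing and always holds only cash or only the asset. Its conversions at times $t\ge2$ are called \emph{switches}. For $k\ge 1$, let $\OPT_k(\sigma)$ be the best final value of a pure offline strategy with at most $k-1$ switches. The following standard fact is proved in Appendix~\ref{app:basic}.

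\begin{lemma}\label{lem:pure}
If $\sigma$ has at most $k$ runs, then $\OPT(\sigma)=\OPT_k(\sigma)$.
\end{lemma}

\subsection{Background: Threshold Algorithms}

\paragraph{One-way trading.}
The optimal one-way algorithm of~\cite{EFKT92,EFKT01} sells gradually as the price rises. It sells just enough to stay competitive if the price then drops to $L$. Its ratio $r$ solves $(r-1)e^r=\theta-1$. Applying it to each run separately gives the bound $r^k$.

\paragraph{Double thresholds.}
In the pause and resume problem~\cite{LCZ23}, a player accepts a prescribed number of prices and pays $\beta$ whenever it starts or stops accepting. The $i$th acceptance is governed by one of two thresholds, depending on the previous decision, and the two satisfy $u_i=\ell_i+2\beta$. This relation reduces the balancing equations to a single linear recurrence. Our design is similar, but our proofs do not depend on the results of~\cite{LCZ23}.

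\section{Double Threshold Trading (\DTT) Algorithm}\label{sec:alg}

Let $\varphi\in(0,\pi/2)$ be the unique solution of
\begin{equation}\label{eq:phi}
\varphi\tan\varphi+2\ln\sec\varphi=\ln(\theta/\gamma^2).
\end{equation}
It exists because the left side increases from $0$ to $\infty$. Throughout, $\lambda=\sec\varphi$ and $c=\cos(\varphi/2)$.

\begin{definition}[\DTT\ thresholds and holdings]\label{def:thr}
For $\psi\in[0,\varphi]$, let
\[
\rho(\psi)=\frac{U}{\gamma\lambda}\,e^{-\psi\tan\varphi},\qquad
u(\psi)=\gamma\lambda\,\rho(\psi),\qquad
\ell(\psi)=\frac{\rho(\psi)}{\gamma\lambda},
\]
\[
X(\psi)=\frac{\sin\psi}{\sin\varphi},\qquad
Y(\psi)=\frac{\sin(\varphi-\psi)}{\sin\varphi}.
\]
A \emph{state} is a triple $(A,B,\psi)$ with $A=\rho(\psi)B>0$. Its \emph{holdings} are $x=BX(\psi)$ and $y=AY(\psi)$.
\end{definition}

Both thresholds decrease in $\psi$. We have $u(0)=U$ and, by \eqref{eq:phi}, $\ell(\varphi)=L$. Also $X'>0>Y'$, and the holdings pass from all cash at $\psi=0$ to all asset at $\psi=\varphi$. Algorithm~\ref{alg:dtt} sells when the price exceeds $u(\psi)$, buys when it falls below $\ell(\psi)$, and otherwise waits. We call lines~\ref{line:a}--\ref{line:b} the \emph{update rule}, and write $(A_t,B_t,\psi_t)$ for the state after time $t$.

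\begin{algorithm}[h]
\caption{Double Threshold Trading (\DTT)}\label{alg:dtt}
\begin{algorithmic}[1]
\State on seeing $p_1$, choose $\psi\in[0,\varphi]$ minimizing $|\rho(\psi)-\gamma p_1|$
\State $A\gets c\max\{1,\rho(\psi)/(\gamma p_1)\}$; \ $B\gets A/\rho(\psi)$; \ move to the holdings of $(A,B,\psi)$
\For{each later price $p_t$}
\If{$p_t>u(\psi)$} $\psi\gets u^{-1}(p_t)$; \ $A\gets\rho(\psi)B$ \Comment{sell}\label{line:a}
\ElsIf{$p_t<\ell(\psi)$} $\psi\gets\ell^{-1}(p_t)$; \ $B\gets A/\rho(\psi)$ \Comment{buy}
\EndIf
\State move to the holdings of $(A,B,\psi)$, discarding any surplus\label{line:b}
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection*{Designing the Thresholds}

\begin{observation}\label{obs:gap}
The thresholds satisfy $\ln u=\ln\ell+2(\ln\gamma+\ln\lambda)$, and the update rule amounts to
\[
A_t=\max\Big\{A_{t-1},\frac{B_{t-1}p_t}{\gamma\lambda}\Big\},\qquad
B_t=\max\Big\{B_{t-1},\frac{A_{t-1}}{\gamma\lambda p_t}\Big\}.
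\]
\end{observation}

These are the recursions for the most cash and the most asset that an offline trader with fee $\gamma\lambda$ can hold. The gap between the thresholds is twice that trader's logarithmic switching cost.

\paragraph{Balancing equations.}
A reversal that carries the price from one threshold to the other changes neither $A$ nor $B$, and the algorithm does not trade. It remains to balance the runs themselves. During a slow rise $B$ is fixed, and sales at the price $u/\gamma=\lambda\rho$ should supply exactly the required cash. During a slow fall $A$ is fixed, and the released cash should pay exactly for purchases at the price $\gamma\ell=\rho/\lambda$. These two conditions read
\begin{equation}\label{eq:bal}
(\rho Y)'=-\frac{u}{\gamma}\,X',\qquad\qquad -Y'=\gamma\ell\,(X/\rho)'.
\end{equation}

\paragraph{Solving for the thresholds.}
Treat $\lambda>1$ as unknown, put $\kappa=\sqrt{\lambda^2-1}$, and scale $\psi$ so that $\rho'=-\kappa\rho$. Then \eqref{eq:bal} is equivalent to
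\[
\kappa X'=X+\lambda Y,\qquad \kappa Y'=-(\lambda X+Y).
\]
Hence $X''=-X$ and $Y''=-Y$. With $\lambda=\sec\varphi$, the solution starting from $(X,Y)=(0,1)$ is the one in Definition~\ref{def:thr}, and its cash runs out at $\psi=\varphi$. Requiring the asset to run out at price $U$ and the cash at price $L$ gives \eqref{eq:phi}. The proofs use \eqref{eq:bal} and the following consequences of the angle addition formulas:
\begin{equation}\label{eq:trig}
X+Y=\frac{\cos(\psi-\varphi/2)}{c},\qquad Y+\lambda X=\lambda\cos(\varphi-\psi),\qquad Y+\frac{X}{\lambda}=\cos\psi .
\end{equation}

\section{Main Results}

We first state the guarantee of \DTT. It holds on every input, however many runs it has.

\begin{theorem}\label{thm:upper}
For every sequence $\sigma$ and every $k\ge1$,
\[
\OPT_k(\sigma)\le\gamma^2\sec(\varphi/2)\,\lambda^k\cdot\DTT(\sigma).
\]
In particular, \DTT\ is $\gamma^2\sec(\varphi/2)\lambda^k$-competitive on sequences with at most $k$ runs.
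\end{theorem}

The constant $\sec(\varphi/2)$ is always below $\sqrt2$. Two corollaries, proved in Appendix~\ref{app:basic}, describe the base and remove the need to know the price range.

\begin{corollary}\label{cor:asym}
Let $\hat\theta=\theta/\gamma^2$. Then $\lambda\le\hat\theta^{1/4}$. Moreover,
\textbf{(a)} $\lambda=\frac2\pi(\ln\hat\theta-2\ln\ln\hat\theta)+O(1)$ as $\hat\theta\to\infty$, and
\textbf{(b)} $\ln\lambda=(\frac14+o(1))\ln\hat\theta$ as $\hat\theta\to1$.
\end{corollary}

\begin{corollary}\label{cor:range}
Let $\gamma=1$. There is an online algorithm, given none of $L$, $U$ and $k$, such that $\OPT_k(\sigma)\le3k^2(2+\ln\theta)^4\lambda^k\cdot\ALG(\sigma)$ for every $k\ge1$ and every $\sigma$ with prices in $[L,U]$.
\end{corollary}

Next we show that Theorem~\ref{thm:upper} is best possible.

\begin{theorem}\label{thm:lower}
The following hold for deterministic and randomized online algorithms.
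\begin{itemize}
\item[\textbf{(a)}] For every $k\ge1$, every algorithm has competitive ratio at least $\sec(\varphi/2)\lambda^{k-1}$ on sequences with $k$ runs, even if it is told $k$.
\item[\textbf{(b)}] For every algorithm that is not told $k$ and every $C<\gamma^2\sec(\varphi/2)$, there are $k\ge1$ and a sequence $\sigma$ with $k$ runs such that $\OPT(\sigma)>C\lambda^k\cdot\ALG(\sigma)$.
\end{itemize}
\end{theorem}

Thus, among all guarantees of the form $C\mu^k$, the least possible base is $\mu=\lambda$, and \DTT\ has the least constant for this base. In the classical problem, knowing $k$ saves the cost of one run, up to an absolute constant.

\begin{theorem}\label{thm:known}
Let $\gamma=1$ and $k\ge1$. The optimal competitive ratio of an algorithm that is told an upper bound $k$ on the number of runs lies between $\sec(\varphi/2)\lambda^{k-1}$ and $6\sec(\varphi/2)\lambda^{k-1}$.
\end{theorem}

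Finally, consider the model of Fung~\cite{Fung17}. Both traders must use pure strategies with at most $m$ purchases, a position still open at time $T$ is sold then, and the number of runs is unrestricted.

\begin{theorem}\label{thm:indiv}
For every $m\ge1$, the optimal randomized competitive ratio in this model lies between $\lambda^{2m}$ and $\gamma^2\lambda^{2m+1}$.
\end{theorem}

For $\gamma=1$ the upper bound is at most $\theta^{(2m+1)/4}$, by Corollary~\ref{cor:asym}. It therefore beats the deterministic optimum $\theta^{(2m+1)/3}$ for all $m$ and $\theta$. For large $\theta$, the loss per round trip falls from $\theta^{2/3}$ to $(\frac4{\pi^2}+o(1))\ln^2\theta$.

\section{Proofs}

We prove Theorem~\ref{thm:upper} in Section~\ref{sec:upper} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Theorems~\ref{thm:known} and~\ref{thm:indiv} are proved in Appendices~\ref{app:known} and~\ref{app:indiv}.

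\subsection{Competitive Results for \DTT}\label{sec:upper}

\begin{lemma}\label{lem:update}
From any state and at any price $p\in[L,U]$, the update rule makes a feasible move and decreases neither $A$ nor $B$. The new state satisfies
\begin{equation}\label{eq:track}
Bp/\gamma\le\lambda A\qquad\text{and}\qquad A/(\gamma p)\le\lambda B .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi$ and $\psi'$ for the old and new parameters. Since $u(0)=U$ and $\ell(\varphi)=L$, the value $\psi'$ is well defined.

In a sale, $\psi'<\psi$ and $B$ is fixed, so $A$ increases. The algorithm sells $B\int_{\psi'}^{\psi}X'$ units. By \eqref{eq:bal}, the additional cash it needs is $B\int_{\psi'}^{\psi}(u/\gamma)X'$. Since $u\le p$ on $[\psi',\psi]$, the proceeds suffice.

In a purchase, $\psi'>\psi$ and $A$ is fixed, so $B$ increases. The algorithm buys $A\int_\psi^{\psi'}(X/\rho)'$ units. By \eqref{eq:bal}, it releases $A\int_\psi^{\psi'}\gamma\ell\,(X/\rho)'$ in cash. Since $\ell\ge p$ on $[\psi,\psi']$ and $(X/\rho)'>0$, this covers the cost.

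In all cases $\ell(\psi')\le p\le u(\psi')$, which is \eqref{eq:track}.
\end{proof}

\begin{lemma}\label{lem:value}
For every $p\in[L,U]$, the holdings of a state $(A,B,\psi)$ satisfy
\[
y+xp/\gamma\ \ge\ \frac{\max\{A,\,Bp/\gamma\}}{\gamma^2\lambda}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bal}, the function $Y+\gamma LX/\rho$ has derivative $Y'(1-L/\ell)\le0$. Its value at $\varphi$ is $1/\lambda$. Hence
\[
y+xp/\gamma\ge\gamma^{-2}(y+\gamma Lx)=\gamma^{-2}A\,(Y+\gamma LX/\rho)\ge A/(\gamma^2\lambda).
\]
Similarly, $\rho Y+UX/\gamma$ has derivative $X'(U-u)/\gamma\ge0$, and its value at $0$ is $U/(\gamma\lambda)$. Hence
\[
y+xp/\gamma\ge\frac pU\,(y+xU/\gamma)=\frac pU\,B\,(\rho Y+UX/\gamma)\ge\frac{Bp}{\gamma\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We check that the first move is feasible. If $\rho(\psi_1)=\gamma p_1$, its cost is $y_1+\gamma p_1x_1=c(X+Y)\le1$ by \eqref{eq:trig}. If $\gamma p_1>\rho(0)$, then $(x_1,y_1)=(0,c)$. If $\gamma p_1<\rho(\varphi)$, then $(x_1,y_1)=(c/(\gamma p_1),0)$. In the last two cases the cost is $c\le1$. Later moves are feasible by Lemma~\ref{lem:update}.

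We claim that a pure strategy that has made $N$ switches by time $t$ holds
\begin{equation}\label{eq:offline}
\text{at most }\lambda^NA_t/c\text{ in cash,}\quad\text{or at most }\lambda^NB_t/c\text{ units of the asset.}
\end{equation}
This is true at $t=1$, because $A_1\ge c$ and $B_1\ge c/(\gamma p_1)$. It is preserved when the strategy waits, because $A$ and $B$ never decrease. It is preserved at a switch by \eqref{eq:track}. With $N\le k-1$, Lemma~\ref{lem:value} now gives
\[
\OPT_k(\sigma)\le\frac{\lambda^{k-1}}{c}\max\{A_T,B_Tp_T/\gamma\}\le\frac{\gamma^2\lambda^k}{c}\,\DTT(\sigma).
\]
The last statement of the theorem follows from Lemma~\ref{lem:pure}.
\end{proof}

\subsection{Lower Bound Analysis}\label{sec:lower}

The adversary moves the price at random along the two thresholds of \DTT. The probabilities are chosen so that no algorithm can gain on \DTT\ in expectation, apart from a discretization error.

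\paragraph{The instances.}
Fix an even integer $n\ge2$ and let $h=\varphi/n$. The adversary moves among \emph{positions}. Each position has a price $p$ and a \emph{mark} $s\in\{p/\gamma,\gamma p\}$, which we use to value the asset. In the table, $\psi$ ranges over $\{0,h,\dots,\varphi\}$.
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Position & Price $p$ & Mark $s$ & Possible next positions\\ \hline
start & $\rho(\varphi/2)/\gamma$ & $\gamma p=\rho(\varphi/2)$ & $(\uparrow,\varphi/2)$ and $(\downarrow,\varphi/2)$\\
$(\uparrow,\psi)$ & $u(\psi)$ & $p/\gamma=\lambda\rho(\psi)$ & $(\downarrow,\psi)$, and $(\uparrow,\psi-h)$ if $\psi>0$\\
$(\downarrow,\psi)$ & $\ell(\psi)$ & $\gamma p=\rho(\psi)/\lambda$ & $(\uparrow,\psi)$, and $(\downarrow,\psi+h)$ if $\psi<\varphi$\\ \hline
\end{tabular}
\end{center}
A move that keeps the arrow is a \emph{continuation}, and one that changes it is a \emph{reversal}. All prices lie in $[L,U]$. Moving into an $\uparrow$ position raises both price and mark, and moving into a $\downarrow$ position lowers both. So the runs correspond to the maximal blocks of positions with the same arrow. Each run contains at most $n$ continuations.

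\paragraph{The reference trader.}
Run \DTT\ on this sequence, call its holdings $(\bar x_t,\bar y_t)$, and put $R_t=\bar y_t+s_t\bar x_t$. Its parameter $\psi_t$ is that of the current position, and after time $1$ it trades only at continuations. We have $A_1=c$, and \eqref{eq:trig} gives $R_1=1$ and
\begin{equation}\label{eq:R}
R_t=\lambda A_t\cos(\varphi-\psi)\ \text{ at }(\uparrow,\psi),\qquad R_t=A_t\cos\psi\ \text{ at }(\downarrow,\psi).
\end{equation}

Consider the offline strategy that holds the asset in rising runs and cash in falling runs. In run $j$ it holds exactly $\lambda^{j-1}B_t/c$ units if the run is rising, and exactly $\lambda^{j-1}A_t/c$ in cash if it is falling. This is clear for $j=1$. It persists because $B$ is constant in a rising run, $A$ is constant in a falling run, a sale at $(\uparrow,\psi)$ turns $B$ units into $\lambda A$ cash, and a purchase at $(\downarrow,\psi)$ turns $A$ cash into $\lambda B$ units. By \eqref{eq:R}, if the sequence ends at time $t$ in run $j$, then
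\begin{equation}\label{eq:optR}
\OPT\ge\frac{\lambda^{j-1}}{c}R_t\ \text{ always},\qquad\qquad\OPT\ge\frac{\lambda^{j}}{c}R_t\ \text{ at }(\downarrow,\varphi).
\end{equation}

\paragraph{The probabilities.}
Let $\bar a_t=s_t\bar x_t/R_t\in[0,1]$, which depends only on the position, and let $\xi_t=s_{t+1}/s_t-1>-1$. When two moves are possible, one has $\xi_t>0$ and the other has $\xi_t<0$. We give them the unique probabilities for which
\begin{equation}\label{eq:prob}
\E\Big[\frac{\xi_t}{1+\bar a_t\xi_t}\ \Big|\ \text{position at time }t\Big]=0 .
\end{equation}
This defines a Markov chain that does not depend on the online algorithm.

Fix an online algorithm, which we may assume is deterministic. Let $W_t=y_t+s_tx_t$ and $a_t=s_tx_t/W_t\in[0,1]$, with $a_t=0$ if $W_t=0$. Let $N_t$ be the number of continuations up to time $t$, and set
\[
Z_t=\frac{W_t}{R_t}\,(1+\lambda^2h^2)^{-N_t}.
\]
At any time within the first $K$ runs we have $N_t\le nK$, and therefore
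\begin{equation}\label{eq:err}
W_t\le Z_tR_t\exp(\lambda^2\varphi^2K/n).
\end{equation}

\begin{lemma}\label{lem:mart}
The process $Z$ is a nonnegative supermartingale with $Z_1\le1$. If the position at time $t$ is $(\downarrow,\varphi)$, then $Z_t-Z_{t+1}\ge Z_t(1-a_t)\sin^2\varphi$.
\end{lemma}

\begin{proof}
By \eqref{eq:feas}, $W_1\le1$ and $W_{t+1}\le y_t+s_{t+1}x_t=W_t(1+a_t\xi_t)$. For the reference trader, define
\[
\Delta=R_t(1+\bar a_t\xi_t)-R_{t+1}=\bar y_t+s_{t+1}\bar x_t-R_{t+1}.
\]
Then $\Delta=0$ unless the move is a continuation. We claim that $\Delta\le\lambda^2h^2R_{t+1}$ at a continuation from $\psi$ to $\psi'$. We use \eqref{eq:bal}, \eqref{eq:R}, the bounds $X',-Y'\le1/\sin\varphi$, and $1-e^{-h\tan\varphi}\le h\tan\varphi$. In a rising run,
\[
\Delta=B_t\int_{\psi'}^{\psi}\lambda\big(\rho(\psi')-\rho\big)X'\le\lambda A_{t+1}\frac{h^2\tan\varphi}{\sin\varphi}=\lambda^2h^2A_{t+1},\qquad R_{t+1}\ge A_{t+1}.
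\]
In a falling run,
\[
\Delta=A_t\int_{\psi}^{\psi'}\Big(1-\frac{\rho(\psi')}{\rho}\Big)(-Y')\le\lambda h^2A_t,\qquad R_{t+1}\ge A_t/\lambda .
\]
This proves the claim. Consequently, for every move,
\[
Z_{t+1}\le Z_t\,\frac{1+a_t\xi_t}{1+\bar a_t\xi_t}=Z_t\Big(1+(a_t-\bar a_t)\frac{\xi_t}{1+\bar a_t\xi_t}\Big).
\]
If two moves are possible, the last factor has conditional mean $1$ by \eqref{eq:prob}. At $(\uparrow,0)$ we have $\bar a_t=0$ and $\xi_t<0$, so it is at most $1$. At $(\downarrow,\varphi)$ we have $\bar a_t=1$ and $\xi_t=\lambda^2-1$, so it equals $1-(1-a_t)\sin^2\varphi$.
\end{proof}

\begin{lemma}\label{lem:hit}
There is $\pi_0>0$, independent of $n$, such that each falling run reaches $(\downarrow,\varphi)$ with probability at least $\pi_0$, conditionally on the history up to its first position.
\end{lemma}

\begin{proof}
At $(\downarrow,\psi)$ with $\psi<\varphi$, the two values of $\xi_t$ are $\xi_+=\lambda^2-1$ and $\xi_-=e^{-h\tan\varphi}-1$. By \eqref{eq:prob}, the odds of reversing against continuing are
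\[
\frac{|\xi_-|}{1+\bar a_t\xi_-}\cdot\frac{1+\bar a_t\xi_+}{\xi_+}\le\frac{|\xi_-|}{1+\xi_-}\cdot\frac{1+\xi_+}{\xi_+}=\frac{e^{h\tan\varphi}-1}{\sin^2\varphi}\le\frac{\omega}{n},
\]
where $\omega=(e^{\varphi\tan\varphi}-1)/\sin^2\varphi$ and the last step uses convexity. At most $n$ continuations are needed, so the probability is at least $(1+\omega/n)^{-n}\ge e^{-\omega}=:\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{(a)} Let $\tau$ be the time of the first position of run $k$. This is a bounded stopping time, so $\E Z_\tau\le1$, and some path has $Z_\tau\le1$. End the input at time $\tau$ on this path. Since $s_\tau\ge p_\tau/\gamma$, we have $\ALG\le W_\tau$. By \eqref{eq:optR} and \eqref{eq:err},
\[
\OPT\ge\frac{\lambda^{k-1}}{c}\exp(-\lambda^2\varphi^2k/n)\cdot\ALG .
\]
Now let $n\to\infty$.

\smallskip
\textbf{(b)} Fix an integer $M\ge2$. Let $\tau_i$ be the time of the $i$th visit to $(\downarrow,\varphi)$, and let $\mathcal E_i$ be the event that this visit occurs within the first $K$ runs. Every second run is falling. By Lemma~\ref{lem:hit}, we can therefore choose $K$, independently of $n$ and of the algorithm, so that $\Pr[\mathcal E_i]\ge1-1/M$ for all $i\le M$.

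The first $K$ runs end by time $T_0=K(n+1)+1$. Summing $\E[Z_t-Z_{t+1}]$ over $t\le T_0$ and applying Lemma~\ref{lem:mart} gives
\[
\sin^2\varphi\sum_{i=1}^M\E\big[Z_{\tau_i}(1-a_{\tau_i})\mathbf 1_{\mathcal E_i}\big]\le1 .
\]
Choose $i\le M$ for which the expectation is smallest, and write $\tau=\tau_i$. Optional stopping gives $\E[Z_\tau\mathbf 1_{\mathcal E_i}]\le1$. Hence some path in $\mathcal E_i$ satisfies
\[
Z_\tau\,(\gamma^{-2}+1-a_\tau)\le\eta_M:=\frac{\gamma^{-2}+1/(M\sin^2\varphi)}{1-1/M}.
\]
End the input at time $\tau$ on this path, and let $k\le K$ be its number of runs. Since $s_\tau=\gamma p_\tau$,
\[
\ALG=W_\tau(1-a_\tau+a_\tau\gamma^{-2})\le W_\tau(\gamma^{-2}+1-a_\tau).
\]
By \eqref{eq:optR} and \eqref{eq:err},
\[
\OPT\ge\frac{\lambda^k}{c\,\eta_M}\exp(-\lambda^2\varphi^2K/n)\cdot\ALG .
\]
As $M\to\infty$, $\eta_M\to\gamma^{-2}$. Taking first $M$ and then $n$ large proves the claim.
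\end{proof}

\paragraph{Known horizon.}
The lower bounds also hold, as suprema over $T$, when $T$ is announced in advance. The hard inputs have length bounded independently of the algorithm, so the adversary can announce a larger horizon and repeat the last price. By \eqref{eq:feas}, trading at an unchanged price $p$ cannot increase $y+xp/\gamma$.

\section{Numerical Comparison}

Table~\ref{tab:num} evaluates the formulas for $\gamma=1$. The optimal factor per run is well separated from both bounds of~\cite{EFKT92}, already for moderate price ranges. The last column is the factor per conversion of the best deterministic trader with indivisible wealth~\cite{Fung17}, which randomization lowers to $\lambda$.

\begin{table}[h]
\centering
\caption{Loss per run or per conversion, without fees.}\label{tab:num}
\begin{tabular}{|r|c|c|c|c|c|c|}
\hline
$\theta$ & $\varphi$ & $\sec(\varphi/2)$ & Lower bound $\sqrt r$ & \textbf{Optimum} $\lambda$ & Upper bound $r$ & $\theta^{1/3}$\\ \hline
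2 & 0.564 & 1.04 & 1.13 & \textbf{1.18} & 1.28 & 1.26\\
10 & 0.934 & 1.12 & 1.45 & \textbf{1.68} & 2.10 & 2.15\\
100 & 1.167 & 1.20 & 1.90 & \textbf{2.55} & 3.63 & 4.64\\ \hline
\end{tabular}
\end{table}

\section{Related Work}

Our results connect three topics: online conversion, switching costs, and portfolio selection.

\paragraph{Online conversion.}
The closest works are~\cite{EFKT92,DS98,Sch17}; see also the survey~\cite{MAS14}. For indivisible wealth, Schmidt~\cite{Sch17} and Fung~\cite{Fung17} give optimal deterministic algorithms. Fung's algorithm already uses two reservation prices, fixed at $L\theta^{1/3}$ and $L\theta^{2/3}$. He later studied randomization and advice in the same model~\cite{Fung21}. We know of no earlier determination of the growth rate in Theorem~\ref{thm:indiv}. Recent work on buying and selling concerns other settings, such as stochastic prices~\cite{CCD23} and additive profit with resource augmentation~\cite{ABLV26}.

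\paragraph{Switching costs.}
A similar offset between the thresholds and its use in balancing appear in Lechowicz et al.~\cite{LCZ23}. In their setting the switching cost is part of the input and progress is one-directional. Here the artificial part of the cost is the unknown being solved for, and the same pair of thresholds is traversed in both directions. The quantities $A$ and $B$ are work functions in the sense of metrical task systems~\cite{BLS92}. No-trade intervals are classical in portfolio theory with fees~\cite{DN90}, as is valuation at a price inside the bid--ask spread~\cite{JK95}.

\paragraph{Portfolio selection.}
Singer~\cite{Sin97} competes with switching strategies, with a loss per switch that grows with the length of the sequence. Koolen and de Rooij~\cite{KdR13} mix over sequences of buying and selling levels, and Appendix~\ref{app:indiv} uses a mixture of this kind. Koolen and Vovk~\cite{KV14} study the guarantees attainable for a single purchase and sale. Our lower bound uses the familiar property that wealth divided by that of the log-optimal portfolio is a supermartingale~\cite{BC88}.

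\section{Conclusion}

The optimal loss per run in two-way trading is $\sec\varphi$, where $\varphi$ solves \eqref{eq:phi}. It is attained by two thresholds whose gap is the real switching cost plus an artificial one, counted twice. The same number governs randomized trading with indivisible wealth.

Some questions remain. For known $k$, and for a fixed number $m$ of round trips, we determine the growth rate exactly but the ratio only within the factors in Theorems~\ref{thm:known} and~\ref{thm:indiv}. It would also be interesting to find the optimal loss per switch for three or more currencies.

\appendix

\section{Proofs of Lemma~\ref{lem:pure} and the Corollaries}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:pure}]
Let $A^\circ_t$ and $B^\circ_t$ be the most cash and the most asset that a pure strategy can hold after time $t\ge1$. Both are nondecreasing, and $A^\circ_t/B^\circ_t\in[p_t/\gamma,\gamma p_t]$. Applying \eqref{eq:feas} with $s=A^\circ_t/B^\circ_t$ shows by induction that every feasible strategy satisfies $y_t/A^\circ_t+x_t/B^\circ_t\le1$. Its final value is thus at most $A^\circ_T$, so some pure strategy is optimal.

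Take an optimal pure strategy with the fewest switches, say $N$. If $N=0$ we are done. Otherwise the switches divide $[1,T]$ into $N+1$ holding periods. The price at the end of a period is strictly higher than at its start if the asset is held, and strictly lower if cash is held. If this failed for some period, holding the other currency during it would remove a switch without lowering the final value. So the periods contain $N+1$ nonzero increments of alternating signs, and $N+1\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
Differentiating \eqref{eq:phi} and using $\varphi\ge\sin\varphi\cos\varphi$ gives
\begin{equation}\label{eq:lip}
\frac{d\ln\lambda}{d\ln\hat\theta}=\frac{\tan\varphi}{3\tan\varphi+\varphi\sec^2\varphi}\le\frac14 ,
\end{equation}
and the derivative tends to $1/4$ as $\varphi\to0$. This proves the first claim and (b). For (a), note that $\varphi\tan\varphi=(\frac\pi2-\arcsin\frac1\lambda)\sqrt{\lambda^2-1}=\frac\pi2\lambda+O(1)$. Hence $\ln\hat\theta=\frac\pi2\lambda+2\ln\lambda+O(1)$, which inverts to the stated formula.
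\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Spread the initial cash over pairs $(v,w)\in(0,\infty)^2$ with density $(1+v)^{-2}(1+w)^{-2}$. The share $(v,w)$ runs \DTT\ for the range $[p_1e^{-v},p_1e^{w}]$, and stops trading if a price leaves that range.

Let $v_0=\ln(p_1/L)$ and $w_0=\ln(U/p_1)$, both in $[0,\ln\theta]$. The square $[v_0,v_0+1/k]\times[w_0,w_0+1/k]$ has mass at least $k^{-2}(2+\ln\theta)^{-4}$. Each share in it uses a range that contains $[L,U]$ and has ratio at most $\theta e^{2/k}$. By \eqref{eq:lip}, its base is at most $\lambda e^{1/(2k)}$. By Theorem~\ref{thm:upper}, its ratio against $\OPT_k$ is at most $\sqrt{2e}\,\lambda^k\le3\lambda^k$.
\end{proof}

\section{Known Number of Runs: Proof of Theorem~\ref{thm:known}}\label{app:known}

The lower bound is Theorem~\ref{thm:lower}(a). For $k=1$, splitting the wealth evenly and holding it has ratio at most $2$. Let $k\ge2$, and follow \DTT\ until the first increment of run $k-1$ is observed, say from time $t_0$ to $t_0+1$. If this never happens, apply Theorem~\ref{thm:upper} with $k-1$ in place of $k$. Otherwise let $(A,B,\psi)$ be the state after time $t_0$.

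We may assume that run $k-1$ is rising. Indeed, exchanging the two currencies maps $p$ to $1/p$ and the state to $(B,A,\varphi-\psi)$, and for $\gamma=1$ it does not change the ratio of two final values.

The strategy that holds the asset exactly in the rising runs is optimal, and it has made $k-2$ switches by time $t_0$. After $t_0$ there is one rising run and at most one falling run. If $P$ is the highest price after $t_0$, then \eqref{eq:offline} gives
\[
\OPT\le\lambda^{k-2}BP/c .
\]
From time $t_0+1$ on, the algorithm only sells. It assigns units of the asset to levels $q$, and sells each unit at the first price that is at least its level. We use $\varphi\tan\varphi\le\frac\pi2\lambda<2\lambda$.

\emph{Case $\psi\le\varphi/2$.} The algorithm already has cash $AY(\psi)\ge A/2=Bu(\psi)/(2\lambda)$. It assigns units to the levels $q\in[u(\psi),U]$ with density $B/(q\,\varphi\tan\varphi)$. This takes $B\psi/\varphi\le BX(\psi)$ units, by concavity of the sine. The proceeds are at least $B\max\{0,P-u(\psi)\}/(2\lambda)$, so $\ALG\ge BP/(2\lambda)$.

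\emph{Case $\psi>\varphi/2$.} The algorithm holds $x\ge B/2$ units. It assigns $x/(1+\ln\theta)$ units to level $L$, and the rest to $q\in[L,U]$ with density $x/(q(1+\ln\theta))$. The proceeds are at least $xP/(1+\ln\theta)$. By \eqref{eq:phi},
\[
1+\ln\theta=(1+2\ln\lambda)+\varphi\tan\varphi\le\Big(\frac2{\sqrt e}+\frac\pi2\Big)\lambda<3\lambda ,
\]
so $\ALG\ge BP/(6\lambda)$.

In both cases $\OPT\le(6/c)\lambda^{k-1}\ALG$. \qed

\section{Indivisible Wealth: Proof of Theorem~\ref{thm:indiv}}\label{app:indiv}

The obstacle is the cap on the number of trades, which small oscillations could exhaust. We therefore express \DTT\ as a mixture of order sequences drawn in advance. Extra prices can only move such a sequence further along, and we show that this never lowers its guaranteed value.

\subsection{The \RDTT\ Algorithm}

Draw levels $b_1,z_1,b_2,z_2,\dots\in[0,\varphi]$ from the following Markov chain.
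\begin{itemize}
\item The level $b_1$ has density $-Y'(b)=\cos(\varphi-b)/\sin\varphi$ on $[0,\varphi]$.
\item Given $b_i=b$, the law of $z_i$ has an atom $\dfrac{\cos\varphi\cos b}{\cos(\varphi-b)}$ at $b$, and density $\dfrac{\sin\varphi\cos z}{\cos(\varphi-b)}$ on $[0,b)$.
\item Given $z_i=z$, the law of $b_{i+1}$ has an atom $\dfrac{\cos\varphi\cos(\varphi-z)}{\cos z}$ at $z$, and density $\dfrac{\sin\varphi\cos(\varphi-b)}{\cos z}$ on $(z,\varphi]$.
\end{itemize}
Each law has total mass $1$ by the angle addition formula. The levels define alternating \emph{orders}, filled one after another at distinct times. The $i$th buy order is filled at the first available price at most $\ell(b_i)$. The $i$th sell order is filled at the first later price at least $u(z_i)$. Algorithm \RDTT\ executes these orders with all its wealth and stops after $m$ round trips.

For the analysis, consider the \emph{nominal trader}, who never stops and books each fill at the order's threshold instead of the actual price. It buys at $\gamma\ell(b_i)=\rho(b_i)/\lambda$ and sells at $u(z_i)/\gamma=\lambda\rho(z_i)$. Alongside it, apply the update rule of \DTT\ at every time $t\ge1$, starting from $(A_0,B_0,\psi_0)=(1,1/\rho(0),0)$.

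\begin{lemma}\label{lem:book}
On every input and for every $t\ge0$, the following hold after time $t$. The nominal trader's expected cash, distributed by the level $b$ of its pending buy order, has density $-A_tY'(b)$ on $[\psi_t,\varphi]$ and no mass elsewhere. Its expected asset holding, distributed by the level $z$ of its pending sell order, has density $B_tX'(z)$ on $[0,\psi_t]$ and no mass elsewhere.
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is the law of $b_1$. Let $(A,B,\psi)$ be the state before the next price $p$, and $\psi'$ the new parameter. Whether a given order is pending, and the amount then held, depend only on the levels up to that order. So when the order is filled, the next level has the conditional law above. If $\ell(\psi)\le p\le u(\psi)$, only a null set of orders is filled and the state is unchanged.

Suppose that $p<\ell(\psi)$. Exactly the buy orders with $b\in[\psi,\psi']$ are filled, which leaves the claimed cash density. They yield the asset with density $A\lambda\cos(\varphi-b)/(\rho(b)\sin\varphi)$ in $b$. Now add three contributions: the old holdings, the atoms, and the continuous parts of the transition laws. The new density at $z\le\psi'$ is $AX'(z)$ times
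\[
\frac{\mathbf 1_{z\le\psi}}{\rho(\psi)}+\frac{\mathbf 1_{z>\psi}}{\rho(z)}+\int_{\max\{z,\psi\}}^{\psi'}\frac{\tan\varphi}{\rho(b)}\,db=\frac1{\rho(\psi')},
\]
where we used $(1/\rho)'=\tan\varphi/\rho$. The new value of $B$ is $A/\rho(\psi')$, as required.

Suppose that $p>u(\psi)$. Exactly the sell orders with $z\in[\psi',\psi]$ are filled, which leaves the claimed asset density. They yield cash with density $B\lambda\rho(z)\cos z/\sin\varphi$ in $z$. In the same way, the new density at $b\ge\psi'$ is $-BY'(b)$ times
\[
\mathbf 1_{b\ge\psi}\,\rho(\psi)+\mathbf 1_{b<\psi}\,\rho(b)+\int_{\psi'}^{\min\{b,\psi\}}\rho(z)\tan\varphi\,dz=\rho(\psi').
\]
The new value of $A$ is $B\rho(\psi')$, as required.
\end{proof}

\subsection{Upper Bound}

For $i\ge0$, define
\[
G_i=\frac{L}{\gamma^2\ell(b_{i+1})}\prod_{j=1}^i\frac{u(z_j)}{\gamma^2\ell(b_j)} .
\]
If \RDTT\ fills exactly $i$ sell orders, its final value is at least $G_i$. Indeed, it makes at most one further purchase, at a price at most $\ell(b_{i+1})$, and the last price is at least $L$. If it makes none, the bound holds because $L\le\gamma^2\ell(b_{i+1})$. Moreover $G_i$ increases in $i$, since $b_{i+1}\ge z_i$ gives
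\[
\frac{G_i}{G_{i-1}}=\frac{u(z_i)}{\gamma^2\ell(b_{i+1})}\ge\lambda^2 .
\]

Fix an input $\sigma$. Let $V$ be the optimal offline value with at most $m$ round trips, and let $\sigma'$ be the subsequence of at most $2m$ prices at which an optimal strategy converts, including its final sale. Let $I\le m$ be the number of sell orders that the nominal trader fills on $\sigma'$. Orders are filled greedily, so by induction each order filled on $\sigma'$ is filled no later on $\sigma$. Hence \RDTT\ fills at least $I$ sell orders on $\sigma$, and its final value is at least $G_I$.

Now run the nominal trader and the update rule on $\sigma'$ followed by one more price $L$. This last price fills any pending buy order and no sell order. So the nominal trader ends with $\gamma G_I/L$ units of the asset. The final state has the form $(A,B,\varphi)$, and Lemma~\ref{lem:book} gives
\[
\E[\gamma G_I/L]=B=\frac{A}{\gamma\lambda L}.
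\]
The offline strategy starts with $A_0=1$ in cash and converts at most $2m$ times. By \eqref{eq:track} and the monotonicity of $A$ and $B$, as in the proof of \eqref{eq:offline}, we get $V\le\lambda^{2m}A$. Therefore
\[
\RDTT(\sigma)\ge\E G_I=\frac{A}{\gamma^2\lambda}\ge\frac{V}{\gamma^2\lambda^{2m+1}} .
\]

\subsection{Lower Bound}

Start the chain of Section~\ref{sec:lower} at position $(\downarrow,0)$, with the reference trader in state $(1,1/\rho(0),0)$. Then $R_1=1\ge W_1$, and the proof that $Z$ is a supermartingale is unchanged. Number the maximal blocks of positions with the same arrow from $1$. Let $\tau$ be the first time in block $2m+1$, which is a $\downarrow$ block.

The offline strategy that buys at the end of each $\downarrow$ block and sells at the end of each $\uparrow$ block has completed $m$ round trips by time $\tau$. By the computation preceding \eqref{eq:optR}, it holds $\lambda^{2m}A_\tau$ in cash. By \eqref{eq:R}, this is at least $\lambda^{2m}R_\tau$.

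Apply the supermartingale property to the expected holdings of any randomized online algorithm. Some path has $Z_\tau\le1$, and on this path, ended at time $\tau$,
\[
\ALG\le W_\tau\le R_\tau\exp\big(\lambda^2\varphi^2(2m+1)/n\big).
\]
Letting $n\to\infty$ shows that the competitive ratio is at least $\lambda^{2m}$. This holds even if the online algorithm may divide its wealth and trade without limit. \qed

\end{document}
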